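\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\HS}{\mathrm{HS}}

\title{Information, identifiability and efficient estimation for\\ interacting particle systems with hidden particles}
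\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of $N$ diffusions in mean-field interaction runs on $[0,T]$, and only $K$ of the particles are observed. We determine what can be learned about the drift, with no relation imposed between $K$, $N$ and $T$. For smooth dissipative kernels that are linear in the parameter, we compute the Fisher information up to a relative error $O(K^{-1/2})$, uniformly in $N$ and $T$. It has three scales: $KT$, $K+TK^2/N^2$ and $TK^2/N^2$. The last one comes from correlations between particles and is absent from the McKean--Vlasov limit. As a consequence, parameters that are not identifiable in the limit equation can be estimated from $K\ge3$ particles if and only if $T\gg(N/K)^2$. We prove that the posterior mean attains all three rates. When $K\to\infty$, we also prove local asymptotic normality and asymptotic efficiency. The results carry over to discrete data with step $\Delta_n$ if $KT\Delta_n\to0$.

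\medskip\noindent
\textit{Keywords:} Fisher information, identifiability, interacting particle systems, local asymptotic normality, Malliavin calculus, partial observation.

\noindent
\textit{AMS subject classifications:} 62F12, 62M05, 60H07, 60K35.
\end{abstract}

\section{Introduction}

Consider $N$ particles in $\R^d$ that evolve according to
\begin{equation}\label{model}
dX^i_t=\frac1N\sum_{j=1}^N k_\theta(X^i_t,X^j_t)\,dt+dW^i_t,\qquad i=1,\dots,N,\quad t\in[0,T].
\end{equation}
The $W^i$ are independent standard Brownian motions, and the initial positions are i.i.d.\ with law $\mu_0$ and independent of the noise. The kernel contains both the external force and the interaction. It has the form
\[
k_\theta=k_0+h_\theta,\qquad h_v:=\sum_{l=1}^p v_l\,h^{(l)}\quad(v\in\R^p),
\]
and $\theta$ is an unknown point of a compact convex set $\Theta\subset\R^p$. The data are the paths of $K$ particles,
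\[
Y=(X^1_t,\dots,X^K_t)_{t\in[0,T]},\qquad \rho:=K/N\in(0,1].
\]
The remaining $N-K$ particles are hidden. We assume that $N$ and $\mu_0$ are known.

For large $N$ each particle is close to the McKean--Vlasov process
\begin{equation}\label{MV}
d\bar X_t=\bar k(t,\bar X_t)\,dt+dW_t,\qquad \bar k(t,x):=\int k_\theta(x,y)\,\bar\mu_t(dy),\qquad \bar\mu_t:=\mathcal L(\bar X_t),
\end{equation}
with $\bar\mu_0=\mu_0$; see \cite{Szn}. This limit depends on the kernel only through $\bar k$. In an equilibrium $\pi$, an interacting population therefore has the same limit as independent particles in the external force $\int k_\theta(x,y)\pi(dy)$. The limit equation cannot tell whether the particles interact at all.

When $K=N$ and $T$ is fixed, the statistical theory is well developed. Kasonga \cite{Kas} studied the maximum likelihood estimator, and Della Maestra and Hoffmann \cite{DMH} proved local asymptotic normality (LAN). Our starting point is the work of Amorino, Heidari, Pilipauskait\.e and Podolskij \cite{AHPP}. They estimate drift and diffusion parameters from discrete data, derive a test of non-interaction, and point out that their identifiability condition is hard to check and may fail. Heidari and Podolskij \cite{HP} prove LAN for independent copies of \eqref{MV}. Nash, Pavliotis and Kantas \cite{NPK} treat several species and exhibit the loss of identifiability at stationarity. Chen \cite{Chen} lets both $N$ and $T$ grow for a quadratic interaction potential.

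In applications one can rarely follow a whole population. A second line of work therefore uses one or a few trajectories on a long time interval \cite{GCL,PZ1,PZ2,SKP1,SKP2}. These procedures are built on the limit equation. To our knowledge, the information contained in $Y$ has not been determined when particles are hidden, so their efficiency could not be assessed. Nor was it known what happens when the limit equation does not identify $\theta$.

We answer both questions for dissipative systems. Theorem \ref{th:info} gives the Fisher information of $Y$, with an error bound valid for all $K\le N$ and all large $T$. Depending on the direction in parameter space, the optimal precision is
\[
\frac1{\sqrt{KT}},\qquad \frac1{\sqrt{K+TK^2/N^2}}\qquad\text{or}\qquad \frac{N}{K\sqrt T}.
\]
The first rate applies to directions that change the equilibrium drift. The second applies to those that change \eqref{MV} only before equilibrium is reached. The third applies to those that do not change \eqref{MV} at all. Theorem \ref{th:ident} turns this into a global, necessary and sufficient condition for identifiability. Theorems \ref{th:lan} and \ref{th:eff} give LAN and an efficient estimator.

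The likelihood of $Y$ involves a nonlinear filter of dimension $(N-K)d$ over an arbitrarily long time. Moreover, the information we are after can be a fraction $\rho^2$ of that in the full system, so an approximation of the system by its limit is far too coarse. We do not analyse the filter. Instead we perturb the noise in directions that move the hidden particles and leave the observed paths exactly unchanged. Integration by parts in these directions, used twice, removes the hidden noise from the score.

Several ingredients have earlier sources. The use of Malliavin calculus for LAN goes back to Gobet \cite{Gob}, and Picard \cite{Pic} used integration by parts to approximate filters. The operator $\Sigma$ below is the classical covariance of mean-field fluctuations \cite{ST}. Our tests adapt the three-particle device of \cite{SKP1}, with a correction that makes it exactly unbiased. For Hawkes processes, Delattre and Fournier \cite{DF} and Liu \cite{Liu} estimate a parameter that the mean-field limit does not identify, the latter from $K$ out of $N$ individuals.

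Section \ref{s:ass} contains the assumptions and definitions, Section \ref{s:main} the main results, and Section \ref{s:ex} two applications. The technical lemmas are stated in Section \ref{s:tec}. The main results are proved in Section \ref{s:proofs} and the lemmas in Section \ref{s:prooftec}.

\subsection*{Notation}
The constants $c,C>0$ may depend on the model, on the true value $\theta_0$, and on the order of a moment or derivative. They never depend on $K,N,T$, on time variables, or on $\theta\in\Theta$ and $v\in\R^p$. We write $a\asymp b$ if $cb\le a\le Cb$. We put $\mu(g)=\int g\,d\mu$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$. The Jacobians of $k(x,y)$ in $x$ and $y$ are $\nabla_1k$ and $\nabla_2k$. The symbols $\|\cdot\|_q$, $\|\cdot\|_\HS$, $W_2$ and $\TV$ denote the $L^q$ norm of a random variable, the Hilbert--Schmidt norm, the Wasserstein distance and the total variation distance (with values in $[0,1]$).

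\section{Estimator, assumptions and examples}\label{s:ass}

The true value $\theta_0$ is an interior point of $\Theta$. The following assumptions hold throughout.

\medskip\noindent
\textbf{A1} (\emph{Regularity}). \emph{The maps $k_0,h^{(1)},\dots,h^{(p)}:\R^{2d}\to\R^d$ are smooth, and all their derivatives of order at least one are bounded. The $h^{(l)}$ are linearly independent.}

\medskip\noindent
\textbf{A2} (\emph{Dissipativity}). \emph{There is $\lambda>0$ such that, for all $\theta\in\Theta$ and $x,y,x',y'\in\R^d$,}
\[
(x-x')\cdot\big(k_\theta(x,y)-k_\theta(x',y')\big)+(y-y')\cdot\big(k_\theta(y,x)-k_\theta(y',x')\big)\le-\lambda\big(|x-x'|^2+|y-y'|^2\big).
\]
\textbf{A3} (\emph{Initial law}). \emph{Either $\mu_0$ is a Dirac mass, or it is the invariant law of $dX=f(X)dt+dW$, where $f$ is smooth with bounded derivatives of order at least one and $(x-x')\cdot(f(x)-f(x'))\le-\lambda|x-x'|^2$.}

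\paragraph{Likelihood and estimator.}
Let $\P_\theta$ be the law of $Y$. By Girsanov's theorem these laws are equivalent, and we put $L_\theta=d\P_\theta/d\P_{\theta_0}$. The scores of the full system and of $Y$ in the direction $v$ are
\[
S_\theta[v]=\sum_{i=1}^N\int_0^T\mu^N_t\big(h_v(X^i_t,\cdot)\big)\cdot dW^i_t,\qquad \ell_\theta[v]=\E_\theta\big[S_\theta[v]\,\big|\,Y\big].
\]
Indeed, differentiating the Girsanov density of the full system and conditioning on $Y$ gives
\begin{equation}\label{deriv}
L_{\theta+v}-L_\theta=\int_0^1\ell_{\theta+\tau v}[v]\,L_{\theta+\tau v}\,d\tau .
\end{equation}
The Fisher information of $Y$ at $\theta_0$ is the quadratic form $\mathbf I[v]=\E_{\theta_0}\ell_{\theta_0}[v]^2$. Our estimator is the posterior mean for the uniform prior,
\[
\hat\theta=\int_\Theta\theta L_\theta\,d\theta\Big/\int_\Theta L_\theta\,d\theta .
\]

\paragraph{Three scales.}
Under A2 the law $\bar\mu_t$ converges to a unique equilibrium $\pi$. Put $s_v(t,x)=\one_{t>0}\,\bar\mu_t(h_v(x,\cdot))$. At $\theta=\theta_0$ define the subspaces $E_2\subset E_1\subset\R^p$ by
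\[
E_1=\{v:\pi(h_v(x,\cdot))=0\text{ for all }x\},\qquad E_2=\{v:s_v(t,x)=0\text{ for all }t>0\text{ and }x\}.
\]
The rates are encoded in the norm
\begin{equation}\label{norm}
|v|_*^2:=KT\dist(v,E_1)^2+K\dist(v,E_2)^2+\frac{K^2T}{N^2}\,|v|^2 .
\end{equation}
The subspaces $\{v:s_v=0\text{ on }(0,T]\times\R^d\}$ decrease with $T$, so they equal $E_2$ from some $T_0\ge1$ on. We assume $T\ge T_0$; see Remark \ref{r:fixed} for shorter horizons. Finally, put
\[
\kappa=K^{-1/2}\ \text{ if }E_1\neq\{0\},\qquad \kappa=N^{-1/2}\ \text{ if }E_1=\{0\}.
\]

\paragraph{The information formula.}
If $\mu_0$ is a Dirac mass, let $\T=(0,T]$. Otherwise let $\T=(-\infty,T]$, and for $t\le0$ let the particles be independent stationary solutions of the equation in A3. Thus \eqref{model} and \eqref{MV} hold on $\T$ with the kernel $k_t$, where $k_t=k_\theta$ for $t>0$ and $k_t(x,y)=f(x)$ for $t\le0$. Given $Y$, the past of the observed particles is independent of $(X_t)_{t\in[0,T]}$. Adding this past to $Y$ therefore changes neither $L_\theta$ nor $\ell_\theta$, and we do so in the proofs.

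Let $P_{r,t}$ be the transition operators of the diffusion with the deterministic drift $\bar k$. Let
\[
\cH=L^2\big(\T\times\R^d,\,dt\,\bar\mu_t(dx);\R^d\big),
\]
with inner product $\langle\cdot,\cdot\rangle$. We identify an integral operator on $\cH$ with its matrix-valued kernel. For $g:\R^{2d}\to\R^d$ define
\[
A_g(t,x;r,y)=\one_{r<t}\one_{t>0}\,\nabla_y\big(P_{r,t}\,g(x,\cdot)\big)(y),
\]
and set
\[
A=A_{k_\theta},\quad U=(I-A)^{-1},\quad \Sigma=UU^*,\quad \Gamma=(1-\rho)I+\rho\Sigma,\quad \dot\Sigma_v=UA_{h_v}\Sigma+\Sigma A_{h_v}^*U^* .
\]
The operator $A$ describes how the mean field responds to a change of drift. The inverses $U$ and $\Gamma^{-1}$ exist by Lemma \ref{l:op}. At $\theta=\theta_0$ define
\begin{equation}\label{formula}
\cI[v]=K\,\big\langle Us_v,\Gamma^{-1}Us_v\big\rangle+\frac{\rho^2}{2}\,\tr\big(\Gamma^{-1}\dot\Sigma_v\Gamma^{-1}\dot\Sigma_v\big).
\end{equation}
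We also write $\cI$ for the $p\times p$ matrix of this form. All operators in \eqref{formula} are computed from the single equation \eqref{MV}.

\begin{remark}\label{r:fixed}
For a fixed horizon $0<T<T_0$, all results hold with $E_1=E_2=\{v:s_v=0\text{ on }(0,T]\times\R^d\}$ and constants depending on $T$. The definitions of $E_1$ and $E_2$ enter only through Lemma \ref{l:scales}, which then follows from the equivalence of norms in finite dimension.
\end{remark}

\begin{example}
(i) A2 holds for $k(x,y)=-\nabla V_1(x)-\nabla V_2(x-y)$ if $V_1$ is uniformly convex and $V_2$ is even and convex. This is the classical setting of \cite{Mal}. The interaction may be arbitrarily strong.

(ii) A2 holds for $k(x,y)=-\lambda'x+g(x,y)$ if $\sup|\nabla_1g|+\sup|\nabla_2g|<\lambda'$. Here $g$ need not be symmetric or a gradient.

(iii) A3 covers all nondegenerate Gaussian laws. It also covers the equilibrium $\pi$, with $f(x)=\pi(k_{\theta_0}(x,\cdot))$. In the latter case $E_1=E_2$.
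\end{example}

\section{Main results}\label{s:main}

The first two theorems are non-asymptotic.

\begin{theorem}[Fisher information]\label{th:info}
For all $1\le K\le N$, $T\ge T_0$ and $v\in\R^p$,
\[
\cI[v]\asymp|v|_*^2\qquad\text{and}\qquad\big|\mathbf I[v]-\cI[v]\big|\le C\kappa\,\cI[v].
\]
\end{theorem}

\begin{theorem}[Identifiability]\label{th:ident}
Let $T\ge T_0$ and $\theta\in\Theta$. For all $1\le K\le N$,
\[
\TV(\P_\theta,\P_{\theta_0})\le C\,|\theta-\theta_0|_* .
\]
Moreover, there is a constant $N_0$ such that, for $N\ge N_0$, $3\le K\le N$, $\theta\ne\theta_0$ and every $q\ge2$,
\[
1-\TV(\P_\theta,\P_{\theta_0})\le C_q\,|\theta-\theta_0|_*^{-q}.
\]
\end{theorem}

From now on $N\to\infty$, and $K$ and $T$ depend on $N$ in an arbitrary way. Consider the condition
\begin{equation}\label{cond}
\min_{|v|=1}|v|_*\longrightarrow\infty .
\end{equation}
It means that $KT\to\infty$ if $E_1=\{0\}$, that $K+\rho^2T\to\infty$ if $E_1\ne\{0\}=E_2$, and that $\rho^2T\to\infty$ if $E_2\neq\{0\}$.

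This condition is necessary. If it fails, then along a subsequence Theorem \ref{th:ident} gives parameters at a small fixed distance from $\theta_0$ whose laws are within $1/2$ of $\P_{\theta_0}$ in total variation. No estimator is then consistent uniformly on a neighbourhood of $\theta_0$.

\begin{theorem}[Local asymptotic normality]\label{th:lan}
Assume \eqref{cond} and $\kappa\to0$. Define $\Xi_N\in\R^p$ by $u\cdot\Xi_N=\ell_{\theta_0}[\cI^{-1/2}u]$. Under $\P_{\theta_0}$ we have $\Xi_N\xrightarrow{\mathcal L}\mathcal N(0,I_p)$ and, for every bounded sequence $(u_N)$,
\[
\log L_{\theta_0+\cI^{-1/2}u_N}=u_N\cdot\Xi_N-\tfrac12|u_N|^2+o_\P(1).
\]
\end{theorem}

\begin{theorem}[Optimal rates and efficiency]\label{th:eff}
Assume \eqref{cond} and $K\ge3$. Under $\P_{\theta_0}$,
\[
|\hat\theta-\theta_0|_*=O_\P(1).
\]
If also $\kappa\to0$, then
\[
\cI^{1/2}(\hat\theta-\theta_0)=\Xi_N+o_\P(1)\xrightarrow{\mathcal L}\mathcal N(0,I_p),
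\]
and the posterior law of $\cI^{1/2}(\theta-\theta_0)$ is within $o_\P(1)$ of $\mathcal N(\Xi_N,I_p)$ in total variation.
\end{theorem}

When $\kappa\to0$, Le Cam's third lemma shows that $\hat\theta$ is regular and attains the bound of the convolution theorem \cite[Chapter 8]{vdV}. All lower bounds apply a fortiori to discrete data. The upper bounds transfer by the next result.

\begin{proposition}[Discrete data]\label{p:disc}
Let $\Delta_n=T/n$, and let $\tilde Y$ be obtained by joining the points $(Y_{j\Delta_n})_{0\le j\le n}$ with independent Brownian bridges. Then
\[
\sup_{\theta\in\Theta}\TV\big(\mathcal L_\theta(\tilde Y),\P_\theta\big)\le C\sqrt{KT\Delta_n}.
\]
\end{proposition}

So if $KT\Delta_n\to0$, the discrete and continuous experiments are asymptotically equivalent, and $\hat\theta(\tilde Y)$ has the same rates and limit law as $\hat\theta(Y)$. For $K=N$ and fixed $T$ this is the mesh condition of \cite{AHPP}.

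Formula \eqref{formula} has the form of the information of a Gaussian observation whose mean and covariance both depend on the parameter. For $K=N$ its first term is $N\|s_v\|_\cH^2$, the drift information of \cite{Kas,DMH,AHPP}. As $\rho\to0$ the first term is equivalent to $K\|Us_v\|_\cH^2$. Here $Us_v$ is the total derivative of $\bar k$ in $\theta$, which is the quantity that appears for independent copies of \eqref{MV}; cf.\ \cite{HP}. The operator $\Gamma$ interpolates between these two different answers. The second term of \eqref{formula} is bounded when $T$ is fixed. It becomes the main source of information on $E_1$ once $T\gg N^2/K$, and on $E_2$ it is the only one.

The results have the following limits. The diffusion coefficient is known and constant, and A2 excludes phase transitions. If $K$ stays bounded and $E_1\ne\{0\}$, we obtain the optimal rates for $K\ge3$, but not the optimal constants. For $K\le2$ we prove the lower bounds, and LAN when $E_1=\{0\}$, but we do not analyse the estimator.

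\section{Applications}\label{s:ex}

\subsection{Linear model}
Let $d=1$ and $k_\theta(x,y)=-\theta_1x-\theta_2(x-y)$, with $\theta_1>0$ and $\theta_1+2\theta_2>0$. Let $\mu_0=\delta_m$. Then
\[
s_v(t,x)=-(v_1+v_2)x+v_2\,me^{-\theta_1t}.
\]
Hence $E_1=\R(1,-1)$. Moreover $E_2=\{0\}$ if $m\ne0$, and $E_2=E_1$ if $m=0$. The sum $\theta_1+\theta_2$ is estimated with precision $(KT)^{-1/2}$. Each coordinate is estimated with precision $(K+\rho^2T)^{-1/2}$ if $m\ne0$. In the case $m=0$, which is excluded in \cite{AHPP}, the precision is $N/(K\sqrt T)$.

For $K=N$ and $v=(1,-1)$, the kernel of $A_{h_v}U$ is $-e^{-\theta_1(t-r)}\one_{r<t}$, and \eqref{formula} gives
\[
\cI[v]=N\|s_v\|_\cH^2+\|A_{h_v}U\|_\HS^2=\frac{Nm^2(1-e^{-2\theta_1T})+T}{2\theta_1}+O(1).
\]
In this special case the value can be checked directly, since the empirical mean is an Ornstein--Uhlenbeck process. It explains the simulations in \cite[Section 4.1]{AHPP}. There $\theta_1=1/2$ and $m=1$, so the predicted standard deviation of the estimator of $\theta_1$ is $(N+T)^{-1/2}$.
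\begin{center}
\begin{tabular}{lcccc}
\hline
$(N,T)$&$(50,50)$&$(100,50)$&$(50,100)$&$(100,100)$\\ \hline
RMSE reported in \cite{AHPP}, $\Delta_n=0.05$&0.10&0.08&0.08&0.07\\
$(N+T)^{-1/2}$&0.100&0.082&0.082&0.071\\
Fixed-$T$ prediction $N^{-1/2}$&0.141&0.100&0.141&0.100\\ \hline
\end{tabular}
\end{center}

\subsection{Detecting interaction in equilibrium}

\begin{corollary}
Let $k$ be a kernel that is smooth as in A1, satisfies A2, and depends on $y$. Start the particles independently from its equilibrium $\pi$. Let $\bar\P$ be the law on $[0,T]$ of the stationary solution of \eqref{MV}, with $T\ge1$. Then
\[
\TV\big(\mathcal L(Y),\bar\P^{\otimes K}\big)\le CK\sqrt T/N .
\]
This distance tends to $1$ if $K\ge3$, $N\to\infty$ and $K\sqrt T/N\to\infty$.
\end{corollary}

\begin{proof}
Put $f(x)=\pi(k(x,\cdot))$ and $k_\theta=f+\theta(k-f)$. For small $\delta>0$, A1--A3 hold on $\Theta=[-\delta,1]$. At $\theta_0=0$ we have $\P_0=\bar\P^{\otimes K}$, $E_1=E_2=\R$ and $T_0=1$. Apply Theorem \ref{th:ident} with $\theta=1$.
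\end{proof}

Thus interaction can be told from an external force exactly when $T\gg(N/K)^2$. The sharp order $K/N$ in propagation of chaos is due to Lacker \cite{Lac} for fixed horizons, and to Lacker and Le Flem \cite{LLF} for time marginals, uniformly in time. The corollary identifies the horizon at which whole trajectories cease to look independent.

\section{Technical lemmas}\label{s:tec}

Unless stated otherwise, we work under an arbitrary $\theta\in\Theta$. Let $D$ and $\delta$ be the Malliavin derivative and the Skorokhod integral with respect to $(W^1,\dots,W^N)$ on $\T$; see \cite{Nua}. The derivative $D_rF=(D^j_rF)_{j\le N}$ carries the Euclidean norm. For $\Lambda\subset\{1,\dots,N\}$ put
\[
\eta^\Lambda_t=\sum_{i\in\Lambda}(\delta_{X^i_t}-\bar\mu_t).
\]
We use the superscript $1$ for the observed particles, the superscript $2$ for the hidden ones, and no superscript for all particles. Put $n_1=K$ and $n_2=N-K$. Let $\mathcal B_t=(\mathcal B^{ij}_t)_{i,j\le N}$ be the Jacobian of the drift of the full system at $X_t$.

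\begin{lemma}\label{l:flow}
\begin{enumerate}
\item All moments of $X^i_t$ and $\bar X_t$ are bounded. Moreover $W_2(\mathcal L(X^i_t),\bar\mu_t)\le CN^{-1/2}$, and $W_2(\bar\mu_t,\pi)\le Ce^{-\lambda t}$ for $t\ge0$.
\item For every $\Lambda$, the fundamental matrix $\cR_{t,r}$ of $(\mathcal B^{ij})_{i,j\in\Lambda}$ satisfies
\[
|\cR^{ij}_{t,r}|\le Ce^{-c(t-r)}(\one_{i=j}+1/N),\qquad r\le t .
\]
The same bound holds for $D^j_rX^i_t$, which vanishes for $r>t$.
\end{enumerate}
\end{lemma}

We need a notation that records both the size of a random variable and its localization in time. The constants in the following definitions are uniform in the sense of the Notation.

\begin{itemize}
\item An \emph{envelope} is a function $\eps:\T\to[0,\infty)$ with $\eps_t\le C(1+|t-r|)^C\eps_r$. Its $L^2(\T)$ norm is written $\|\eps\|$. Sums and products of envelopes are envelopes, and $\int e^{-c|t-r|}\eps_r\,dr\le C\eps_t$. The envelope $\chi_t=(1+\max(-t,0))^{-1}$ satisfies $\|\chi\|^2\asymp T$.
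\item We write $F=\cO_t(a)$ if, for every $q\ge2$, we have $F\in\mathbb D^{1,q}$ and
\[
\|F\|_q\le Ca,\qquad\|D_rF\|_q\le Ca\,e^{-c|t-r|}\quad(r\in\T).
\]
\item Let $\phi(t,x)$ be a random or deterministic field, smooth in $x$. We write $\phi=\cO(\eps)$ if for every multi-index $\alpha$ there is $m$ with $\partial^\alpha_x\phi(t,x)=\cO_t(\eps_t\langle x\rangle^m)$.
\item A deterministic kernel $G$ belongs to the class $\cQ$ if for all $\alpha,\beta$ there is $m$ with
\[
|\partial_x^\alpha\partial_y^\beta G(t,x;r,y)|\le C\chi_t\,e^{-c|t-r|}\langle x\rangle^m\langle y\rangle^m .
\]
We write $G\in a\cQ$ if this holds with $Ca$ in place of $C$. Put $G^-=G\one_{r<t}$ and $G^+=G-G^-$. We call $G$ \emph{causal} if $G=G^-$.
\item A \emph{test function} is a deterministic $C^1$ function $g$ with $|g|+|\nabla g|\le\langle\cdot\rangle^m$. Bounds for test functions may depend on $m$.
\end{itemize}

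For an $\R^d$-valued field $\phi$ and $G\in\cQ$, define
\[
M^\Lambda(\phi)=\delta\big((\one_{i\in\Lambda}\,\phi(t,X^i_t))_{i,t}\big),\qquad (GM^\Lambda)(t,x)=\sum_{i\in\Lambda}\int_\T G(t,x;r,X^i_r)\,dW^i_r .
\]
We take a version of $GM^\Lambda$ that is smooth in $x$. If $\phi$ is adapted, $M^\Lambda(\phi)$ is the It\^o integral $\sum_{i\in\Lambda}\int\phi(t,X^i_t)\cdot dW^i_t$. By the stochastic Fubini theorem, $G(HM^\Lambda)=(GH)M^\Lambda$, and $\langle GM^\Lambda,\phi\rangle=M^\Lambda(G^*\phi)$ for deterministic $\phi$.

\begin{lemma}\label{l:calc}
Let $\eps$ be an envelope.
\begin{enumerate}
\item We have $\cO_t(a)\cO_t(b)=\cO_t(ab)$. A variable that is $\cO_r(ae^{-c|t-r|})$ is $\cO_t(ae^{-c'|t-r|})$. For test functions $g$,
\[
g(X^i_t,X^j_t)=\cO_t(1),\qquad\eta^\Lambda_t(g)=\cO_t(|\Lambda|^{1/2}),\qquad|\E g(X^i_t)-\bar\mu_t(g)|\le CN^{-1/2}.
\]
\item If $F^i_r=\cO_r(\eps_re^{-c|t-r|})$, then $\int F^i_r\,dr=\cO_t(\eps_t)$. If the $F^i$ are also adapted, then $\sum_{i\in\Lambda}\int F^i_r\,dW^i_r=\cO_t(|\Lambda|^{1/2}\eps_t)$. In particular, $GM^\Lambda=\cO(|\Lambda|^{1/2}\chi)$ for $G\in\cQ$.
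\item Let $\nu$ be a random signed measure with finite moments, such that $\nu(g)=\cO_t(a)$ for test functions $g$. If $\phi=\cO(\eps)$, then $\nu(\phi(t,\cdot))=\cO_t(a\eps_t)$. This applies to $\delta_{X^i_t}$ and to $\eta^\Lambda_t$.
\item Let $\|\eps\|<\infty$. If $F_t=\cO_t(\eps_t)$, then $\|\int_\T(F_t-\E F_t)dt\|_q\le C\|\eps\|$. If $\phi=\cO(\eps)$, then $\|M^\Lambda(\phi)\|_2\le C|\Lambda|^{1/2}\|\eps\|$. The last bound holds in every $L^q$ if $\phi$ is adapted.
\item If $F^j_r=\cO_r(\eps_r)$, then $\int_{r<t}\sum_{j\in\Lambda}\cR^{ij}_{t,r}F^j_r\,dr=\cO_t(\eps_t)$. The fundamental matrix $\Phi^j_{t,r}$ of $\nabla\bar k(t,X^j_t)$ is $\cO_t(e^{-c(t-r)})$.
\end{enumerate}
\end{lemma}

We use Lemma \ref{l:calc} constantly, mostly without citing it.

\begin{lemma}\label{l:op}
The class $\cQ$ is stable under sums, products, adjoints and $G\mapsto G^\pm$. If $G\in\cQ$, its operator norm on $\cH$ is at most $C$, and $G\phi=\cO(\eps)$ whenever $\phi=\cO(\eps)$. We have $A\in\cQ$ and $A_{h_v}\in|v|\cQ$. Uniformly in $\sigma,\rho\in[0,1]$, the operators $(I-\sigma A)^{-1}-I$ and $\Gamma^{-1}-I$ belong to $\cQ$, and the former is causal.
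\end{lemma}

Define
\[
\psi_v=\Gamma^{-1}Us_v,\qquad Q_v=\Gamma^{-1}\dot\Sigma_v\Gamma^{-1}\in|v|\cQ,\qquad \eps_t(v)=\dist(v,E_1)\chi_t+\frac{\dist(v,E_2)}{1+|t|}.
\]
It follows from the definitions that $\eps(v)\le2|v|\chi$, that $N^{-1/2}\le\kappa$, and that
\begin{equation}\label{sizes}
\sqrt K\,\|\eps(v)\|+\rho\sqrt T\,|v|\asymp|v|_*,\qquad \frac{\sqrt{KT}}N\,|v|\le C\kappa\,|v|_* .
\end{equation}

\begin{lemma}\label{l:scales}
At $\theta=\theta_0$ we have $s_v=\cO(\eps(v))$ and
\[
\|s_v\|_\cH\asymp\|\eps(v)\|,\qquad\|s_v\|_\cH^2+\|A_{h_v}\|_\HS^2\asymp T|v|^2 .
\]
\end{lemma}

\begin{lemma}\label{l:stab}
Let $\theta_0+v\in\Theta$, $\tau\in[0,1]$ and $\eps=\eps(v)$. Let primed objects be built at $\theta_0+\tau v$ and unprimed ones at $\theta_0$. Then, for all $\tilde v\in\R^p$,
\[
\bar k'-\bar k=\cO(\eps),\quad s'_{\tilde v}-s_{\tilde v}=\cO(|\tilde v|\eps),\quad\psi'_v-\psi_v=\cO(|v|\eps),\quad Q'_v-Q_v\in|v|^2\cQ .
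\]
\end{lemma}

The fluctuations of the mean field are
\[
\xi(t,x)=N^{-1}\eta_t(k_t(x,\cdot))=\cO(N^{-1/2}\chi),\qquad\zeta_v(t,x)=\one_{t>0}N^{-1}\eta_t(h_v(x,\cdot))=\cO(N^{-1/2}|v|\chi).
\]
Put
\[
d\bar W^i_t=dX^i_t-\bar k(t,X^i_t)\,dt=dW^i_t+\xi(t,X^i_t)\,dt .
\]
Define $G\bar M^\Lambda$, and $\bar M^\Lambda(\phi)$ for adapted $\phi$, by using $\bar W$ in place of $W$. Unlike $M^1$, the noise $\bar M^1$ is observed. Its linearization is the noise $Z$ defined as follows. With $R=U-I$, $Z_1=I+\rho R$ and $Z_2=\rho R$, put
\[
Z(\phi)=\sum_{a=1,2}M^a(Z_a^*\phi),\qquad GZ=\sum_{a=1,2}(GZ_a)M^a .
\]
The operator $Z_a$ has size $w_a$, where $w_1=1$ and $w_2=\rho$. Since $w_a\sqrt{n_a}\le\sqrt K$, we have for $G\in\cQ$ and $\phi=\cO(\eps)$
\begin{equation}\label{Zsize}
GZ=\cO(\sqrt K\chi),\qquad\|Z(\phi)\|_2\le C\sqrt K\|\eps\| .
\end{equation}

\begin{lemma}\label{l:lin}
We have $N\xi=RM+\cO(\chi)$ and $N\zeta_v=A_{h_v}UM+\cO(|v|\chi)$. For $G\in\cQ$ and adapted $\phi=\cO(\eps)$ with $\|\eps\|<\infty$,
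\[
G\bar M^1=GZ+\cO(\sqrt\rho\,\chi),\qquad\bar M^1(\phi)=M^1(\phi)+\rho\langle RM,\phi\rangle+\int_0^T\cO_t(\sqrt\rho\,\eps_t)\,dt .
\]
\end{lemma}

\begin{lemma}\label{l:sym}
Let $G,H\in\cQ$ and $a,b\in\{1,2\}$.
\begin{enumerate}
\item $\|M^a(GM^b)-M^b(G^*M^a)\|_2\le C\sqrt{\min(n_a,n_b)\,T}$.
\item The variable
\[
\langle GM^a,HM^b\rangle-M^a\big((G^*H)^-M^b\big)-M^b\big((H^*G)^-M^a\big)
\]
has standard deviation at most $C\one_{a=b}\sqrt{n_aT}$.
\end{enumerate}
\end{lemma}

\section{Proofs}\label{s:proofs}

\subsection{Removing the hidden noise}

The next proposition is the key step. It is essential that $\phi$ may be random and anticipating. Put $\Pi=\Gamma^{-1}U$.

\begin{proposition}\label{p:key}
If $\phi=\cO(\eps)$ and $\|\eps\|<\infty$, then
\[
\big\|\E[M(\phi)-Z(\Pi\phi)\,|\,Y]\big\|_2\le C\sqrt\rho\,\|\eps\| .
\]
\end{proposition}

\begin{proof}
$\bullet$ \emph{Step 1: an exact identity.}
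Let $\cR$ be the fundamental matrix of the hidden block of $\mathcal B$. Put $V^i=0$ for $i\le K$, and
\[
V^j_t=\int_{r<t}\sum_{l>K}\cR^{jl}_{t,r}\,\phi(r,X^l_r)\,dr\quad(j>K),\qquad\Psi(t,x)=\frac1N\sum_{j>K}\nabla_2k_t(x,X^j_t)V^j_t .
\]
Then $V^j_t=\cO_t(\eps_t)$ and $\Psi=\cO(\eps)$. The process $u=\dot V-\mathcal BV$ has components
\[
u^i_t=-\Psi(t,X^i_t)\quad(i\le K),\qquad u^j_t=\phi(t,X^j_t)\quad(j>K).
\]
Since $D_rX_t$ is the fundamental matrix of $\mathcal B$, variation of constants gives $\int D_rX_t\,u_r\,dr=V_t$ path by path. The observed components of $V$ vanish. Hence $\E[F\delta(u)]=\E\int D_rF\cdot u_r\,dr=0$ for every smooth cylindrical function $F$ of $Y$. This proves
\begin{equation}\label{exact}
\E[M^2(\phi)\,|\,Y]=\E[M^1(\Psi)\,|\,Y].
\end{equation}

$\bullet$ \emph{Step 2: a law of large numbers for $\Psi$.}
For $j>K$ the equation for $V^j$ reads
\[
\dot V^j_t=\nabla\bar k(t,X^j_t)V^j_t+(\phi+\Psi)(t,X^j_t)+\nabla\xi(t,X^j_t)V^j_t .
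\]
The last term is $\cO_t(N^{-1/2}\eps_t)$. Solving with $\Phi^j$, we obtain
\begin{equation}\label{Psi}
\Psi(t,x)=\frac1N\int_{r<t}\sum_{j>K}\nabla_2k_t(x,X^j_t)\,\Phi^j_{t,r}\,(\phi+\Psi)(r,X^j_r)\,dr+\cO(N^{-1/2}\eps).
\end{equation}
Fix $t>0$ and $x$, and write $a(r,y)=A(t,x;r,y)$. Differentiating the backward Kolmogorov equation gives
\[
\partial_ra+(\bar k\cdot\nabla)a+\tfrac12\Delta a+a\nabla\bar k=0,\qquad a(t-,y)=\nabla_2k_t(x,y).
\]
It\^o's formula then yields
\[
\nabla_2k_t(x,X^j_t)\Phi^j_{t,r}=a(r,X^j_r)+\sum_{l=1}^d\int_r^t\partial_{y_l}a(r',X^j_{r'})\,\Phi^j_{r',r}\,d\bar W^{j,l}_{r'} .
\]
Multiply by $g(X^j_r)$, where $g$ is a test function, and sum over $j>K$. The $dW$ integrals contribute $\cO_t(\sqrt Ne^{-c(t-r)})$. So do the drift terms, because $\xi=\cO(N^{-1/2}\chi)$, and so does $\eta^2_r(a(r,\cdot)g)$. Thus
\[
\sum_{j>K}\nabla_2k_t(x,X^j_t)\Phi^j_{t,r}\,g(X^j_r)-(N-K)\,\bar\mu_r\big(a(r,\cdot)g\big)=\cO_r\big(\sqrt Ne^{-c(t-r)}\big).
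\]
The same argument applies to the derivatives in $x$. By Lemma \ref{l:calc}(3) we may replace $g$ by the random function $(\phi+\Psi)(r,\cdot)$, at the cost of a factor $\eps_r$. Then \eqref{Psi} becomes
\[
\Psi=(1-\rho)A(\phi+\Psi)+\cO(N^{-1/2}\eps).
\]
With $\tilde U=(I-(1-\rho)A)^{-1}$, this gives $\phi+\Psi=\tilde U\phi+\cO(N^{-1/2}\eps)$. By \eqref{exact} and Lemma \ref{l:calc}(4),
\begin{equation}\label{reduce}
\big\|\E[M(\phi)-M^1(\tilde U\phi)\,|\,Y]\big\|_2\le C\sqrt K\,N^{-1/2}\|\eps\|=C\sqrt\rho\,\|\eps\| .
\end{equation}

$\bullet$ \emph{Step 3: algebra.}
We have $Z(\Pi\phi)=M^1(\Pi\phi)+M(\rho R^*\Pi\phi)$. Apply \eqref{reduce} to the last term. Conditionally on $Y$ and up to the allowed error, $Z(\Pi\phi)$ may then be replaced by $M^1((I+\rho\tilde UR^*)\Pi\phi)$. Finally,
\[
I+\rho\tilde UR^*=\tilde U\big((1-\rho)(I-A)+\rho U^*\big)=\tilde UU^{-1}\Gamma ,
\]
so $(I+\rho\tilde UR^*)\Pi=\tilde U$. Comparison with \eqref{reduce} proves the claim.
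\end{proof}

\subsection{Expansion of the score}

Fix $\theta$ and $v$, and drop the subscript $v$. Define
\[
F=F_\theta[v]=\bar M^1\big(\psi+N^{-1}Q^-\bar M^1\big).
\]
This is a function of $Y$, linear plus quadratic in the observed noise. Define also
\[
\cM=Z(\psi)+N^{-1}\mathcal J,\qquad\mathcal J=\sum_{a,b}M^a\big((Z_a^*QZ_b)^-M^b\big).
\]
This is an It\^o integral with respect to $W$.

\begin{proposition}\label{p:score}
Suppose that $s_v=\cO(\eps)$ at $\theta$, with $\|\eps\|<\infty$. Put $e=\sqrt\rho\,\|\eps\|+\sqrt{KT}\,|v|/N$. Then, under $\P_\theta$,
\[
\|\ell_\theta[v]-(F-\E F)\|_2+\|F-\E F-\cM\|_2\le Ce,\qquad\|\ell_\theta[v]\|_2\le C\big(\sqrt K\|\eps\|+\rho\sqrt T|v|\big).
\]
\end{proposition}

\begin{proof}
$\bullet$ \emph{Step 1: projection of the full score.}
Write $F_1\equiv F_2$ if $\|\E[F_1-F_2|Y]\|_2\le Ce$. Put $G=\Pi A_hU\in|v|\cQ$. The full score is $S=M(s+\zeta)$. By Proposition \ref{p:key}, then Lemma \ref{l:lin} and \eqref{Zsize},
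\[
S\equiv Z(\psi)+Z(\Pi\zeta)\equiv Z(\psi)+N^{-1}Z(GM).
\]
The inner noise $M$ has not yet been projected, so we exchange the two integrations. Apply Lemma \ref{l:sym}(1) to the kernels $Z_a^*G\in w_a|v|\cQ$, and use $w_a\sqrt{n_a}\le\sqrt K$. This gives
\[
N^{-1}Z(GM)=N^{-1}\sum_{a,b}M^a(Z_a^*GM^b)\equiv N^{-1}\sum_{a,b}M^b(G^*Z_aM^a)=N^{-1}M(G^*Z).
\]
The field $N^{-1}G^*Z$ is $\cO(\sqrt K|v|\chi/N)$. A second use of Proposition \ref{p:key} gives
\[
N^{-1}M(G^*Z)\equiv N^{-1}Z(\Pi G^*Z)=N^{-1}\sum_{a,b}M^a(G_{ab}M^b),\qquad G_{ab}=Z_a^*\Pi G^*Z_b .
\]
By Lemma \ref{l:sym}(1) we may replace $M^a(G_{ab}^+M^b)$ by $M^b((G_{ab}^*)^-M^a)$. Since $\Pi G^*+G\Pi^*=Q$, we have $G_{ab}+G_{ba}^*=Z_a^*QZ_b$. The last sum is therefore replaced by $\mathcal J$, and $S\equiv\cM$.

$\bullet$ \emph{Step 2: $\cM$ is nearly observable.}
Write $F_1\simeq F_2$ if $F_1-F_2$ has standard deviation at most $Ce$. Lemma \ref{l:lin} gives $\bar M^1(\psi)\simeq Z(\psi)$. It also gives
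\[
Q^-\bar M^1=Q^-Z+\cO(\sqrt\rho\,|v|\chi)=\cO(\sqrt K|v|\chi).
\]
Since $\rho RM=\cO(\sqrt K\chi)$, a further use of that lemma yields
\[
N^{-1}\bar M^1(Q^-\bar M^1)\simeq N^{-1}\Big(\sum_bM^1(Q^-Z_bM^b)+\sum_{a,b}\langle\rho RM^a,Q^-Z_bM^b\rangle\Big).
\]
Put $H_{ab}=Z_a^*Q^-Z_b=\one_{a=1}Q^-Z_b+\rho R^*Q^-Z_b$, and note that $Q^-Z_b$ is causal. By Lemma \ref{l:sym}(2), the right-hand side above is
\[
\simeq N^{-1}\sum_{a,b}\Big(M^a(H_{ab}^-M^b)+M^b\big((H_{ab}^*)^-M^a\big)\Big)=N^{-1}\mathcal J .
\]
The equality holds because $Q$ is self-adjoint, so that $H_{ab}+H_{ba}^*=Z_a^*QZ_b$. Hence $F\simeq\cM$, that is, $\|F-\E F-\cM\|_2\le Ce$.

$\bullet$ \emph{Step 3: conclusion.}
Since $F$ is a function of $Y$, the two steps give $\|\ell_\theta[v]-(F-\E F)\|_2\le Ce$. Both $\|\cM\|_2$ and $e$ are at most $C(\sqrt K\|\eps\|+\rho\sqrt T|v|)$, which gives the last bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:info}}

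Take $\theta=\theta_0$ and $\eps=\eps(v)$. The operators $U$, $\Gamma$ and their inverses are uniformly bounded. We have $\dot\Sigma=U(H+H^*)U^*$ with $H=A_hU$. As $H$ is causal, $\|H+H^*\|_\HS^2=2\|H\|_\HS^2$. Hence
\[
\cI[v]\asymp K\|s\|_\cH^2+\rho^2\|A_h\|_\HS^2\asymp|v|_*^2,
\]
by Lemma \ref{l:scales}, \eqref{sizes} and $\rho^2\le K$.

By \eqref{sizes}, $e\le C\kappa|v|_*$. In view of Proposition \ref{p:score}, it remains to compute $\E\cM^2$. Let $[\cM]$ be the total quadratic variation of $\cM$. We prove
\begin{equation}\label{qv}
\big|\E\cM^2-\cI[v]\big|\le C\kappa|v|_*^2,\qquad\big\|[\cM]-\E\cM^2\big\|_2\le C|v|\,|v|_* .
\end{equation}
The second bound will be used for Theorem \ref{th:lan}. We have $\cM=\sum_aM^a(\psi_a+\varphi_a)$, where
\[
\psi_a=Z_a^*\psi=\cO(w_a\eps),\qquad\varphi_a=N^{-1}\sum_b(Z_a^*QZ_b)^-M^b=\cO\big(w_a\sqrt K|v|\chi/N\big).
\]
Therefore
\[
[\cM]=\sum_an_a\|\psi_a+\varphi_a\|_\cH^2+\sum_a\int_\T\eta^a_t\big(|\psi_a+\varphi_a|^2\big)\,dt .
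\]
A direct computation gives $\sum_an_aZ_aZ_a^*=K\Gamma$. So $\sum_an_a\|\psi_a\|_\cH^2=K\langle\psi,\Gamma\psi\rangle$, which is the first term of \eqref{formula}. Next, $\E\langle\psi_a,\varphi_a\rangle=0$. The It\^o isometry and the last bound in Lemma \ref{l:calc}(1) give
\[
\sum_an_a\E\|\varphi_a\|_\cH^2=\frac1{2N^2}\sum_{a,b}n_an_b\|Z_a^*QZ_b\|_\HS^2+O\big(N^{-1/2}\rho^2T|v|^2\big).
\]
The main term equals $\frac12\rho^2\tr(Q\Gamma Q\Gamma)$, the second term of \eqref{formula}.

For the terms containing $\eta^a$, use $|\E\eta^a_t(|\psi_a|^2)|\le CKN^{-1/2}\eps_t^2$, and Lemma \ref{l:calc}(3) for the other two products. Their total expectation is at most
\[
C\big(KN^{-1/2}\|\eps\|^2+\rho\sqrt T|v|\,\|\eps\|+K^{3/2}N^{-2}T|v|^2\big)\le C\kappa|v|_*^2
\]
in absolute value. This proves the first bound in \eqref{qv}, and hence the theorem.

Finally, $[\cM]-\sum_an_a\|\psi_a\|_\cH^2$ is the time integral of a process that is
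\[
\cO_t\big(\sqrt K\eps_t^2+\rho\sqrt K|v|\eps_t\chi_t+\rho^2|v|^2\chi_t^2\big).
\]
Since $\eps\le2|v|\chi$, Lemma \ref{l:calc}(4) gives the second bound in \eqref{qv}. \qed

\subsection{Proof of Theorem \ref{th:ident}}

Let $\theta=\theta_0+v$ and $\eps=\eps(v)$. By Lemma \ref{l:stab}, at $\theta_0+\tau v$ the field $s_{\tilde v}$ is $\cO(\eps(\tilde v)+|\tilde v|\eps)$. Proposition \ref{p:score} gives
\begin{equation}\label{scorebound}
\big(\E_{\theta_0+\tau v}\,\ell_{\theta_0+\tau v}[\tilde v]^2\big)^{1/2}\le C\big(|\tilde v|_*+|\tilde v|\,|v|_*\big),\qquad\tau\in[0,1].
\end{equation}
Take $\tilde v=v$ and use \eqref{deriv} and the boundedness of $\Theta$. This proves the first claim.

For the second claim we construct a test. Below, $s=s_v$ and $\zeta=\zeta_v$ are built at $\theta_0$. Choose disjoint groups $J_1,J_2,J_3$ of $n=\lfloor K/3\rfloor\asymp K$ observed particles. Let $a_0$ be a large constant, and put
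\[
\gamma_t(x,y)=\begin{cases}s(t,x)&\text{if }\sqrt K\|\eps\|\ge a_0\,\rho\sqrt T|v|\quad\text{(case 1)},\\ \rho\,\big(h_v(x,y)-s(t,x)\big)&\text{otherwise\quad(case 2)}.\end{cases}
\]
The test statistic is
\[
\mathcal T=\frac1{n^2}\sum_{i\in J_1,\,j\in J_2,\,l\in J_3}\int_0^T\gamma_t(X^i_t,X^j_t)\cdot\big(dX^i_t-b^{ijl}_t\,dt\big),
\]
where
\[
b^{ijl}_t=N^{-1}\big(k_\theta(X^i_t,X^i_t)+k_\theta(X^i_t,X^j_t)+(N-2)\,k_\theta(X^i_t,X^l_t)\big).
\]

$\bullet$ \emph{Means.}
By exchangeability, $b^{ijl}_t$ may be replaced by $\mu^N_t(k_\theta(X^i_t,\cdot))$ when computing expectations. Hence
\[
\E_\theta\mathcal T=0,\qquad-\E_{\theta_0}\mathcal T=n\,\E_{\theta_0}\int_0^T\gamma_t(X^1_t,X^2_t)\cdot(s+\zeta)(t,X^1_t)\,dt .
\]
We work under $\theta_0$. If a random field $\phi$ is symmetric in the particles, then
\[
\E\phi(t,X^1_t)=\E\bar\mu_t(\phi(t,\cdot))+N^{-1}\E\eta_t(\phi(t,\cdot)).
\]
Apply this to $s\cdot\zeta$ and to $|\zeta|^2$, and use $N\zeta=A_hUM+\cO(|v|\chi)$, whose first term is centred. We get
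\[
\big|\E\,(s\cdot\zeta)(t,X^1_t)\big|\le\frac{C|v|\eps_t}N,\qquad N\,\E\int_0^T|\zeta(t,X^1_t)|^2dt=\|A_hU\|_\HS^2+O\big(N^{-1/2}T|v|^2\big).
\]
In case 1 we have $\sqrt T|v|/N\le\|\eps\|/a_0$, so Lemma \ref{l:scales} gives
\[
-\E\mathcal T\ge n\|\eps\|^2\big(c-CN^{-1/2}-C/a_0\big).
\]
Fix $a_0$ so large that $C/a_0\le c/2$.

In case 2, exchangeability allows us to replace $\gamma_t(X^1_t,X^2_t)$ by
\[
\frac1{N-1}\sum_{j\ne1}\gamma_t(X^1_t,X^j_t)=\rho\,\zeta(t,X^1_t)+\cO_t(\rho|v|/N).
\]
Therefore
\[
-\E\mathcal T=\frac{n\rho}N\Big(\|A_hU\|_\HS^2+O\big(N^{-1/2}T|v|^2+\sqrt T|v|\,\|\eps\|\big)\Big).
\]
Here $\|\eps\|\le a_0N^{-1/2}\sqrt T|v|$. By Lemma \ref{l:scales}, the bracket is at least $cT|v|^2$ for large $N$. In both cases we conclude that $-\E_{\theta_0}\mathcal T\ge c|v|_*^2$ for $N\ge N_0$.

$\bullet$ \emph{Fluctuations.}
Work under $\vartheta\in\{\theta_0,\theta\}$. For $t>0$ put
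\[
\phi(t,x)=\frac1n\sum_{j\in J_2}\gamma_t(x,X^j_t),\qquad\omega(t,x)=\mu^N_t(k_\vartheta(x,\cdot))-\frac1n\sum_{l\in J_3}k_\theta(x,X^l_t),
\]
and let both vanish for $t\le0$. Then
\[
\mathcal T=M^{J_1}(\phi)+\int_0^T\Big(\big(n\bar\mu_t+\eta^{J_1}_t\big)(\phi\cdot\omega)+\cO_t(\rho|v|)\Big)dt .
\]
Each of $\phi$ and $\omega$ is a deterministic field that is $\cO(\eps)$, plus a remainder. For $\phi$ under $\theta$ this uses Lemma \ref{l:stab}. The remainder is $\cO(\rho|v|K^{-1/2}\chi)$ for $\phi$ and $\cO(K^{-1/2}\chi)$ for $\omega$. So the integrand is deterministic up to $\cO_t(\sqrt K\eps_t+\rho|v|)$. Lemma \ref{l:calc}(4) gives $\|\mathcal T-\E_\vartheta\mathcal T\|_q\le C|v|_*$.

Reject $\theta_0$ when $\mathcal T>\frac12\E_{\theta_0}\mathcal T$. By Markov's inequality both error probabilities are at most $C_q|v|_*^{-q}$. \qed

\subsection{Proof of Theorem \ref{th:lan}}

By passing to subsequences we may assume that $u_N\to u$. Put $v=\cI^{-1/2}u_N$ and $\eps=\eps(v)$. Then $|v|_*\le C$, and $|v|\to0$ by \eqref{cond}. Let $F=F_{\theta_0}[v]$ and $\bar F=F-\E_{\theta_0}F$.

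$\bullet$ \emph{Step 1: asymptotic normality.}
By \eqref{qv}, $[\cM]\to|u|^2$ in probability. The central limit theorem for continuous martingales gives $\cM\xrightarrow{\mathcal L}\mathcal N(0,|u|^2)$. By Proposition \ref{p:score}, both $\bar F$ and $u_N\cdot\Xi_N$ equal $\cM+o(1)$ in $L^2$. The Cram\'er--Wold device gives the limit of $\Xi_N$.

$\bullet$ \emph{Step 2: the same statistic works along the segment.}
Work under $\theta_\tau=\theta_0+\tau v$, where $\tau\in[0,1]$, and mark objects built at $\theta_\tau$ with a prime. With $\beta=\bar k'-\bar k=\cO(\eps)$, we have $d\bar W^i=d\bar W'^{\,i}+\beta(t,X^i_t)dt$. Hence
\[
Q^-\bar M^1-Q^-\bar M'^{\,1}=\cO(K|v|\eps).
\]
Let $\phi=\psi+N^{-1}Q^-\bar M^1$ be the integrand of $F$, and $\phi'$ that of $F'=F_{\theta_\tau}[v]$. Since $|v|_*\le C$, we have $\sqrt K\eps\le C\chi$. Lemma \ref{l:stab} now gives
\[
\phi-\psi=\cO\big(\sqrt K|v|\chi/N\big),\qquad\phi-\phi'=\cO\big(|v|\eps+\sqrt K|v|^2\chi/N\big).
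\]
Up to a deterministic constant, $F-F'$ equals
\[
M'^{\,1}(\phi-\phi')+\sum_{i\le K}\int_0^T\big((\phi-\phi')\cdot\xi'+(\phi-\psi)\cdot\beta\big)(t,X^i_t)\,dt+\int_0^T\eta'^{\,1}_t(\psi\cdot\beta)\,dt .
\]
By Lemma \ref{l:calc}(4), each term has standard deviation at most $C|v|\,|v|_*$. Moreover $s'_v=\cO(\eps)$, so Proposition \ref{p:score} applies at $\theta_\tau$ with $e\le C\kappa$. With $m_\tau=\E_{\theta_\tau}\bar F$ we obtain
\begin{equation}\label{segment}
\ell_{\theta_\tau}[v]=\bar F-m_\tau+r_\tau,\qquad\sup_{\tau\in[0,1]}\E_{\theta_\tau}r_\tau^2\le C(\kappa+|v|)^2\to0 .
\end{equation}

$\bullet$ \emph{Step 3: integration.}
By \eqref{scorebound} and \eqref{segment}, the variances of $\ell_{\theta_\tau}[v]$ and $\bar F$ under $\theta_\tau$ are bounded. By \eqref{deriv}, $dm_\tau/d\tau$ is their covariance. Since $m_0=0$, we get $|m_\tau|\le C$. Next, \eqref{deriv} and \eqref{segment} give
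\[
\frac d{d\tau}\Big(L_{\theta_\tau}e^{-\tau\bar F+\int_0^\tau m}\Big)=r_\tau L_{\theta_\tau}e^{-\tau\bar F+\int_0^\tau m}.
\]
Put $c_N=\int_0^1m_\tau\,d\tau$. For each fixed $a>0$ it follows that
\[
\E_{\theta_0}\Big[\big|L_{\theta_0+v}-e^{\bar F-c_N}\big|\one_{|\bar F|\le a}\Big]\le C_a\int_0^1\E_{\theta_\tau}|r_\tau|\,d\tau\longrightarrow0 .
\]
The sequence $\bar F$ is tight under both $\P_{\theta_0}$ and $\P_{\theta_0+v}$. Letting $N\to\infty$ and then $a\to\infty$, we see that every limit point $c_\infty$ of $(c_N)$ satisfies $\E e^{\mathcal N(0,|u|^2)-c_\infty}=1$. Thus $c_N\to|u|^2/2$, and $\log L_{\theta_0+v}=\bar F-|u|^2/2+o_\P(1)$. \qed

\subsection{Proof of Theorem \ref{th:eff}}

We follow the classical testing argument for posteriors; cf.\ \cite[Chapter 10]{vdV}. Let $\mathcal U=\cI^{1/2}(\Theta-\theta_0)$. By \eqref{cond}, this set eventually contains any fixed ball. For $u\in\mathcal U$ let $\P^u=\P_{\theta_0+\cI^{-1/2}u}$, with density $L(u)$, and put $L(u)=0$ for $u\notin\mathcal U$. By \eqref{deriv}, \eqref{scorebound} and \eqref{cond},
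\begin{equation}\label{lip}
\TV(\P^u,\P^{u'})\le C(1+|u|+|u'|)\,|u-u'| .
\end{equation}

For each integer $m\ge1$, divide $\mathcal U\cap\{m\le|u|<m+1\}$ into at most $Cm^{p(p+4)}$ cells of diameter at most $m^{-p-3}$. In each cell pick a point, and take the test of $\theta_0$ against it given by Theorem \ref{th:ident}, with $q=p(p+4)+2$.

Under $\P_{\theta_0}$, the probability that some test with $m\ge m_0$ rejects is at most $C/m_0$. By \eqref{lip}, each test accepts with $\P^u$-probability at most $Cm^{-p-2}$ for all $u$ in its cell. So the expectation of $\int_{|u|\ge m_0}|u|L(u)du$, restricted to the event that all these tests accept, is at most $C/m_0$. Therefore
\begin{equation}\label{tail}
\P_{\theta_0}\Big(\int_{|u|\ge m_0}|u|L(u)\,du>m_0^{-1/2}\Big)\le Cm_0^{-1/2}.
\end{equation}
Since $\E L(u)\le1$, it follows that $\int|u|L(u)du=O_\P(1)$.

By \eqref{lip}, $\E|L(u)-1|\le C|u|$ for $|u|\le1$. So with probability at least $1-Ca$, the integral of $L$ over the ball of radius $a\le1$ is at least half the volume of that ball. Hence $1/\int L=O_\P(1)$. The first claim follows from
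\[
\cI^{1/2}(\hat\theta-\theta_0)=\int uL(u)\,du\Big/\int L(u)\,du .
\]

Now let $\kappa\to0$. For fixed $u$, Theorem \ref{th:lan} shows that $L(u)$ converges in law to a variable of mean one. As $\E L(u)=1$ for large $N$, the sequence $L(u)$ is uniformly integrable. Thus, for every $a$,
\[
\E\big[|L(u)-e^{u\cdot\Xi_N-|u|^2/2}|\,\one_{|\Xi_N|\le a}\big]\to0 .
\]
Dominated convergence on balls, the tightness of $\Xi_N$ and \eqref{tail} give
\[
\int(1+|u|)\,\big|L(u)-e^{u\cdot\Xi_N-|u|^2/2}\big|\,du=o_\P(1).
\]
Both remaining claims follow. \qed

\subsection{Proof of Proposition \ref{p:disc}}

We may assume $\Delta_n\le1$. Let $\underline t$ be the last grid point before $t$, and modify \eqref{model} as follows. In the drift of an observed particle, replace all positions by their values at $\underline t$. In the drift of a hidden particle, do this for the observed positions only. Let $\P'$ be the law of the observed paths in the modified system.

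Since $\E|X^i_t-X^i_{\underline t}|^2\le C\Delta_n$, the mean square change of the drift is at most $C\Delta_n$ for an observed particle and $C\rho^2\Delta_n$ for a hidden one. Girsanov's theorem and Pinsker's inequality give
\[
\TV(\P_\theta,\P')^2\le CT(K+N\rho^2)\Delta_n\le CKT\Delta_n .
\]
In the modified system, the hidden paths and the grid values depend on $W^1,\dots,W^K$ only through their grid values. The observed drift is constant between grid points. So the observed paths are their grid values joined by independent Brownian bridges, and the operation $Y\mapsto\tilde Y$ preserves $\P'$. This operation contracts total variation, whence $\TV(\mathcal L_\theta(\tilde Y),\P_\theta)\le2\TV(\P_\theta,\P')$. \qed

\section{Proof of technical results}\label{s:prooftec}

We use the following consequence of the Clark--Ocone formula and the Burkholder--Davis--Gundy (BDG) inequality. For $q\ge2$, with a constant independent of the dimension,
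\begin{equation}\label{CO}
\|F-\E F\|_q^2\le C_q\int_\T\|D_rF\|_q^2\,dr .
\end{equation}

\subsection{Proof of Lemma \ref{l:flow}}

The kernel $k_t$ satisfies A2 for all $t\in\T$. Taking $y=y'$ shows that $\nabla_1k_t\le-\lambda$ and $\nabla\bar k\le-\lambda$ as quadratic forms. Summing A2 over all pairs of particles shows that the drift of the full system is $\lambda$-dissipative. In particular $\mathcal B_t\le-\lambda$. Applying A2 to two independent copies of a pair $(X,X')$ with marginals $\mu,\mu'$ gives
\begin{equation}\label{mono}
\E\big[(X-X')\cdot\big(\mu(k_t(X,\cdot))-\mu'(k_t(X',\cdot))\big)\big]\le-\lambda\,\E|X-X'|^2 .
\end{equation}

We first prove (2). On $\Lambda$, write $\mathcal B=\mathcal D+\mathcal E$, where $\mathcal E^{ij}=N^{-1}\nabla_2k_t(X^i_t,X^j_t)$ and $\mathcal D\le-\lambda$ is block diagonal. Let $\cR^0$ be the fundamental matrix of $\mathcal D$. Both $\cR_{t,r}$ and $\cR^0_{t,r}$ have norm at most $e^{-\lambda(t-r)}$. Duhamel's formula, used twice, gives
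\[
\cR_{t,r}=\cR^0_{t,r}+\int_r^t\cR^0_{t,u}\mathcal E_u\cR^0_{u,r}\,du+\int_r^t\!\int_r^u\cR^0_{t,u}\mathcal E_u\cR_{u,u'}\mathcal E_{u'}\cR^0_{u',r}\,du'du .
\]
The rows and columns of $\mathcal E$ have Euclidean norm at most $CN^{-1/2}$. Hence every block of the last two terms is at most $C(1+t-r)^2e^{-\lambda(t-r)}/N$. For $\Lambda=\{1,\dots,N\}$ we have $D_rX_t=\cR_{t,r}\one_{r\le t}$. If $\T$ is unbounded, this follows by letting the starting time tend to $-\infty$. So (2) holds, and in particular
\[
|D_rX^i_t|\le Ce^{-c|t-r|}.
\]

We turn to (1). Inequality \eqref{mono} with $X'=0$ bounds $\E|\bar X_t|^2$. Applied to two solutions of \eqref{MV}, it shows that the flow contracts $W_2$ at rate $\lambda$. This gives $\pi$ and the convergence to it.

Let $\bar X^i$ be independent solutions of \eqref{MV}, driven by $W^i$ and equal to $X^i$ up to time $0$. By independence,
\[
\sum_i\E\Big|\frac1N\sum_jk_t(\bar X^i_t,\bar X^j_t)-\bar k(t,\bar X^i_t)\Big|^2\le C .
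\]
So $z_t=\sum_i\E|X^i_t-\bar X^i_t|^2$ satisfies $\dot z\le-\lambda z+C$ and $z_0=0$. By exchangeability, $\E|X^i_t-\bar X^i_t|^2\le C/N$. The higher moments of $X^i_t$ and $\bar X_t$ are bounded by \eqref{CO}. \qed

\subsection{Proof of Lemma \ref{l:calc}}

(1) The first two claims follow from the Leibniz rule, H\"older's inequality and the triangle inequality in time. The bounds on $g(X^i_t,X^j_t)$ and on $\E g(X^i_t)-\bar\mu_t(g)$ follow from Lemma \ref{l:flow}. The latter gives $|\E\eta^\Lambda_t(g)|\le C|\Lambda|N^{-1/2}\le C|\Lambda|^{1/2}$. The matrix $D_rX_t$ has operator norm at most $e^{-\lambda|t-r|}$, so
\[
|D_r\eta^\Lambda_t(g)|\le Ce^{-\lambda|t-r|}\Big(\sum_{i\in\Lambda}|\nabla g(X^i_t)|^2\Big)^{1/2}.
\]
Now apply \eqref{CO}.

(2) For the Lebesgue integral use Minkowski's inequality. For It\^o integrals with values in a Euclidean space, the BDG and Minkowski inequalities give the dimension-free bound
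\[
\Big\|\sum_{i\in\Lambda}\int F^i_r\,dW^i_r\Big\|_q^2\le C\sum_{i\in\Lambda}\int\|F^i_r\|_q^2\,dr .
\]
Apply it to the integral itself and to the second term of
\[
D_u\sum_{i\in\Lambda}\int F^i_r\,dW^i_r=(\one_{i\in\Lambda}F^i_u)_i+\sum_{i\in\Lambda}\int D_uF^i_r\,dW^i_r .
\]
Both terms on the right are at most $C|\Lambda|^{1/2}\eps_te^{-c|t-u|}$ in $L^q$.

(3) For $m$ large enough, the derivatives of $\langle x\rangle^{-m}\phi(t,x)$ up to order $d+2$ are $\cO_t(\eps_t\langle x\rangle^{-d-1})$. Fourier inversion gives
\begin{equation}\label{fourier}
\phi(t,x)=\int_{\R^d}\hat\phi(t,z)\,g_z(x)\,dz,\qquad g_z(x)=\langle x\rangle^me^{\mathrm iz\cdot x},\qquad\hat\phi(t,z)=\cO_t\big(\eps_t\langle z\rangle^{-d-2}\big).
\end{equation}
By assumption $\nu(g_z)=\cO_t(a\langle z\rangle)$. Multiply the two bounds and integrate in $z$.

(4) The first claim follows from \eqref{CO}, since $\int\|D_rF_t\|_q\,dt\le C\eps_r$. The second follows from (3) and the inequality
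\[
\E\delta(u)^2\le\E\int|u_t|^2dt+\E\iint|D_ru_t|^2\,dr\,dt
\]
of \cite[Proposition 1.3.1]{Nua}. In the adapted case use the BDG inequality.

(5) Call the integral $V^i_t$. Lemma \ref{l:flow}(2) gives $\|V^i_t\|_q\le C\eps_t$. The derivative $D_uV$ is given by the same formula, with $F$ replaced by $D_uF+(D_u\mathcal B)V$. Since
\[
|D_u\mathcal B^{ij}_r|\le Ce^{-c|r-u|}(\one_{i=j}+1/N),
\]
we get $\|D_uV^i_t\|_q\le C\eps_te^{-c|t-u|}$. For the last claim, use $|\Phi^j_{t,r}|\le e^{-\lambda(t-r)}$ and
\[
D_u\Phi^j_{t,r}=\int_r^t\Phi^j_{t,r'}\,D_u\big[\nabla\bar k(r',X^j_{r'})\big]\,\Phi^j_{r',r}\,dr' .\qquad\qed
\]

\subsection{Proof of Lemma \ref{l:op}}

The stability properties follow from the moment bounds on $\bar\mu_t$. The bound on the operator norm follows from Schur's test in the time variables.

Let $X^{r,y}_t$ be the flow of the diffusion with drift $\bar k$. Its Jacobian in $y$ is bounded by $e^{-\lambda(t-r)}$. Each higher derivative solves a linear equation with the coefficient $\nabla\bar k\le-\lambda$. The forcing is a sum of products of at least two lower derivatives, with bounded coefficients. By induction, all derivatives are bounded by $Ce^{-\lambda(t-r)}$. For $t>0$ and $r<t$,
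\begin{equation}\label{Ag}
A_g(t,x;r,y)=\E\big[\nabla_2g(x,X^{r,y}_t)\,\nabla_yX^{r,y}_t\big].
\end{equation}
Hence $A\in\cQ$ and $A_{h_v}\in|v|\cQ$.

$\bullet$ \emph{Uniform invertibility.}
Let $\psi\in\cH$ and $\phi=(I-\sigma A)\psi$. Let $V$ solve $\dot V_t=\nabla\bar k(t,\bar X_t)V_t+\psi(t,\bar X_t)$ and vanish at the left end of $\T$. By \eqref{Ag} and the Markov property,
\[
(A\psi)(t,x)=\E[\nabla_2k_t(x,\bar X_t)V_t].
\]
If $(\tilde X,\tilde V)$ is an independent copy of $(\bar X,V)$, then
\[
\frac12\frac d{dt}\E|V_t|^2=\E\Big[V_t\cdot\big(\nabla_1k_t(\bar X_t,\tilde X_t)V_t+\sigma\nabla_2k_t(\bar X_t,\tilde X_t)\tilde V_t\big)\Big]+\E[V_t\cdot\phi(t,\bar X_t)] .
\]
For $\sigma=0$, the first expectation is at most $-\lambda\E|V_t|^2$. For $\sigma=1$ the same holds by symmetrization and the differential form of A2. It therefore holds for all $\sigma\in[0,1]$. It follows that $\int\E|V_t|^2dt\le\lambda^{-2}\|\phi\|_\cH^2$, and so $\|\psi\|_\cH\le C\|\phi\|_\cH$.

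As $A$ is Hilbert--Schmidt, the Fredholm alternative shows that $I-\sigma A$ is invertible, and the inverse is uniformly bounded. The same estimate holds on every initial segment of $\T$, which gives causality. Finally, $\Sigma\ge\|I-A\|^{-2}$, so $\Gamma\ge c$.

$\bullet$ \emph{Decay of the inverses.}
It remains to show that if $G\in\cQ$ and $\|(I+G)^{-1}\|\le C$, then
\[
H:=(I+G)^{-1}-I=-G+G(I+G)^{-1}G
\]
belongs to $\cQ$. We use the conjugation argument of Combes and Thomas \cite{CT}. Let $\omega:\T\to\R$ be bounded and $\gamma$-Lipschitz, and put $G_\omega=e^\omega Ge^{-\omega}$. For small $\gamma$, Schur's test gives $\|G_\omega-G\|\le C\gamma$, so $(I+G_\omega)^{-1}$ is uniformly bounded. Entry by entry,
\[
e^{\omega(t)-\omega(r)}\partial^\alpha_x\partial^\beta_y(H+G)(t,x;r,y)=\big\langle\partial_x^\alpha G_\omega(t,x;\cdot)^\top,\,(I+G_\omega)^{-1}\partial^\beta_yG_\omega(\cdot\,;r,y)\big\rangle .
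\]
For $\gamma$ small, depending on $\alpha$ and $\beta$, the right-hand side is at most $C\chi_t\langle x\rangle^m\langle y\rangle^m$. Choose $\omega(u)=\gamma\min(|u-r|,|t-r|)$. \qed

\subsection{Proof of Lemma \ref{l:scales}}

Put $d_j=\dist(v,E_j)$. For $t>0$ write $s_v(t,x)=s^\infty_v(x)+(\bar\mu_t-\pi)(h_v(x,\cdot))$, where $s_v^\infty(x)=\pi(h_v(x,\cdot))$. Both terms are linear in $v$. The first vanishes on $E_1$ and the second on $E_2$. By Lemma \ref{l:flow}, they and their derivatives in $x$ are at most $Cd_1\langle x\rangle$ and $Cd_2e^{-\lambda t}$ respectively. Hence $s_v=\cO(\eps(v))$ and
\[
\|s_v\|_\cH^2\le C\|\eps(v)\|^2\asymp Td_1^2+d_2^2 .
\]

The laws $\bar\mu_t$, $t\ge1/2$, together with $\pi$, form a $W_2$-compact set. All of them have full support, by Girsanov's theorem. By compactness and the linear independence in A1, uniformly in $t\ge1/2$,
\[
\bar\mu_t(|s_v^\infty|^2)\ge cd_1^2,\qquad\bar\mu_t^{\otimes2}(|h_v|^2)\ge c|v|^2 .
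\]
The first bound gives $Td_1^2\le C\|s_v\|_\cH^2+Cd_2^2$. The quadratic form $\int_0^{T_0}\bar\mu_t(|s_v(t,\cdot)|^2)dt$ has kernel $E_2$, so $d_2^2\le C\|s_v\|_\cH^2$. Thus $\|s_v\|_\cH\asymp\|\eps(v)\|$.

For $t>0$, It\^o's formula applied to $r\mapsto(P_{r,t}h_v(x,\cdot))(\bar X_r)$ gives
\[
h_v(x,\bar X_t)-s_v(t,x)=\int_\T A_{h_v}(t,x;r,\bar X_r)\,dW_r .
\]
By the It\^o isometry,
\[
\|s_v\|_\cH^2+\|A_{h_v}\|_\HS^2=\int_0^T\bar\mu_t^{\otimes2}(|h_v|^2)\,dt\asymp T|v|^2 .\qquad\qed
\]

\subsection{Proof of Lemma \ref{l:stab}}

Couple the two solutions of \eqref{MV} synchronously. By \eqref{mono} at $\theta_0+\tau v$, for $t>0$,
\[
W_2(\bar\mu'_t,\bar\mu_t)\le\int_0^te^{-\lambda(t-r)}\|s_v(r,\bar X_r)\|_2\,dr\le C\eps_t\le C|v| .
\]
The first two claims follow, since
\[
\bar k'-\bar k=\tau s_v+(\bar\mu'_t-\bar\mu_t)\big(k_{\theta_0+\tau v}(x,\cdot)\big),\qquad s'_{\tilde v}-s_{\tilde v}=(\bar\mu'_t-\bar\mu_t)\big(h_{\tilde v}(x,\cdot)\big).
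\]

Call two kernels $G',G\in\cQ$ \emph{close} if $G'-G\in|v|\cQ$. By dissipativity, the flows with drifts $\bar k'$ and $\bar k$ differ by at most
\[
\int_r^te^{-\lambda(t-u)}|(\bar k'-\bar k)(u,X^{r,y}_u)|\,du ,
\]
whose $L^q$ norm is at most $C|v|\langle y\rangle^m$. Now subtract the linear equations for their derivatives in $y$. By induction on the order, the forcing of the difference, and hence the difference itself, is at most $C|v|\langle y\rangle^me^{-c(t-r)}$ in $L^q$. By \eqref{Ag}, $A'_g$ and $A_g$ are close for $g\in\{k_0,h^{(1)},\dots,h^{(p)}\}$. Hence $A'$ and $A$ are close.

Closeness is preserved by adjoints. It is preserved by products, where primed kernels are composed with respect to $\bar\mu'$, because $|(\bar\mu'_t-\bar\mu_t)(g)|\le C|v|$ for test functions $g$.

It is also preserved by the inversions in Lemma \ref{l:op}. Indeed, let $G',G$ be close, with $(I+G')^{-1}=I+H'$ and $(I+G)^{-1}=I+H$. Then $G'+H'+G'H'=0$ for the primed composition. So, for the unprimed composition,
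\[
(I+G)(H'-H)=G+H'+GH'\in|v|\cQ ,
\]
and we multiply by $I+H$.

It follows that $Q'_v-Q_v\in|v|^2\cQ$ and that $\Pi'-I$ is close to $\Pi-I$. Since $\psi_v=s_v+(\Pi-I)s_v$, with $s_v=\cO(\eps)$ and $s'_v-s_v=\cO(|v|\eps)$, we get $\psi'_v-\psi_v=\cO(|v|\eps)$. \qed

\subsection{Proof of Lemma \ref{l:lin}}

Apply It\^o's formula to $r\mapsto(P_{r,t}g(x,\cdot))(X^j_r)$ and sum over $j$. At the left end of $\T$ this process tends to $\bar\mu_t(g(x,\cdot))$. We obtain the exact identities
\[
N\xi=A\bar M,\qquad N\zeta_v=A_{h_v}\bar M .
\]
For $G\in\cQ$ and any $\Lambda$,
\[
G\bar M^\Lambda-GM^\Lambda-|\Lambda|\,G\xi=\int_\T\eta^\Lambda_r\big(G(t,x;r,\cdot)\,\xi(r,\cdot)\big)\,dr=\cO\big((|\Lambda|/N)^{1/2}\chi\big).
\]
With $G=A$ and all particles, this gives $(I-A)N\xi=AM+\cO(\chi)$. Applying $U$ yields $N\xi=RM+\cO(\chi)$. Inserting this into the last display gives the formulas for $N\zeta_v$ and $G\bar M^1$. The final formula follows in the same way from
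\[
\bar M^1(\phi)-M^1(\phi)=K\langle\xi,\phi\rangle+\int_0^T\eta^1_t(\phi\cdot\xi)\,dt .\qquad\qed
\]

\subsection{Proof of Lemma \ref{l:sym}}

(1) Fix $t$ and a particle $i$ of group $a$. For $j$ in group $b$, put $G^{ij}_{t,r}=G(t,X^i_t;r,X^j_r)$. Separate the variable $x$ as in \eqref{fourier}, and use the rule $F\delta(u)=\delta(Fu)+\int D_rF\cdot u_r\,dr$ of \cite[Proposition 1.3.3]{Nua}. This gives
\[
(GM^b)(t,X^i_t)=\delta\big((G^{ij}_{t,r})_{j,r}\big)+\tau^i_t,\qquad\tau^i_t=\sum_j\sum_{l=1}^d\int\partial_{x_l}G(t,X^i_t;r,X^j_r)\,D^j_rX^{i,l}_t\,dr ,
\]
where $j$ runs over group $b$. The process $\tau^i$ is adapted, because $D_rX_t=0$ for $r>t$. By Lemma \ref{l:flow}(2), $\|\tau^i_t\|_2\le C\chi_t(\one_{a=b}+n_b/N)$. So the It\^o integral $\mathcal K=\sum_i\int\tau^i_t\cdot dW^i_t$, with $i$ in group $a$, satisfies
\[
\|\mathcal K\|_2\le C\sqrt{n_aT}\,(\one_{a=b}+n_b/N)\le C\sqrt{\min(n_a,n_b)\,T}.
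\]
For a smooth cylindrical functional $F$ of $W$, two uses of duality give
\[
\E\big[F\,(M^a(GM^b)-\mathcal K)\big]=\E\sum_{i,j}\sum_{l,l'=1}^d\iint D^{j,l'}_rD^{i,l}_tF\;(G^{ij}_{t,r})_{ll'}\,dr\,dt .
\]
Since $D^2F$ is symmetric, the right-hand side is unchanged when $(a,b,G)$ is replaced by $(b,a,G^*)$. Hence $M^a(GM^b)-M^b(G^*M^a)$ is the difference of two terms of the form $\mathcal K$, and (1) follows.

(2) Apply It\^o's product formula to $(GM^a)(t,x)\cdot(HM^b)(t,x)$, and integrate against $dt\,\bar\mu_t(dx)$ by the stochastic Fubini theorem. The variable in the statement is the bracket term
\[
\one_{a=b}\sum_i\int_\T\tr(G^*H)(r,X^i_r;r,X^i_r)\,dr ,
\]
with $i$ in group $a$. Its integrand is deterministic up to $\cO_r(\sqrt{n_a}\,\chi_r)$. Lemma \ref{l:calc}(4) concludes the proof. \qed

\end{document}
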